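# Period functions for Fuchsian groups with arbitrary twist and spectral parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruggeman identified the invariant hyperfunctions of the modular group with normalized holomorphic solutions of Lewis's functional equation, for non-integral $s$. We prove such a correspondence for every finitely generated, non-elementary, non-cocompact Fuchsian group, every finite-dimensional twist of any weight, and every $s$ with $2s\notin\{0,-1,-2,\dots\}$. This gives period functions for Laplace eigenfunctions of arbitrary growth and for cusp forms. For cofinite groups in weight zero we also determine the solutions at the remaining values of $s$. Finally, we answer Bruggeman's question on the existence of $\Gamma$-decompositions.

## 1. Introduction

Lewis's equation is
$$\psi(z)=\psi(z+1)+(z+1)^{-2s}\,\psi\Big(\frac z{z+1}\Big).\tag{1}$$
For $s\notin\mathbb Z$, Bruggeman [B, §5] gave a bijection between the $\mathrm{PSL}_2(\mathbb Z)$-invariant hyperfunctions with parameter $\nu=2s-1$ and the holomorphic solutions of (1) on $\mathbb C\setminus(-\infty,0]$ that satisfy a normalizing limit condition. He also cut automorphic hyperfunctions equivariantly at cusps, assuming polynomial growth and a further condition [B, §7]. He suggested that these *$\Gamma$-decompositions* might always exist.

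### Previous results

The strongest results I know are the following.

- Lewis and Zagier [LZ] characterize the solutions of (1) that come from Maass cusp forms, and relate integral $s$ to period polynomials.
- Deitmar and Hilgert [DH] extend Bruggeman's bijection to representations of $\mathrm{PSL}_2(\mathbb Z)$ with finite image. Deitmar [D] treats higher order forms. Both assume $s\notin\mathbb Z$.
- Bruggeman, Lewis and Zagier [BLZ] describe cusp forms and general invariant eigenfunctions of cofinite groups by cohomology, in the strip $0<\operatorname{Re}s<1$. For cusp forms, [BCMP] extends this to rank one.
- Pohl [P] identifies cusp forms with solutions of finite functional equations, for $0<\operatorname{Re}s<1$ and cofinite groups satisfying a geometric condition.
- Bruggeman and Pohl [BP, Theorem A] identify holomorphic solutions, modulo boundary solutions, with funnel forms of arbitrary growth at the cusp. They treat Hecke triangle groups of infinite covolume, with $0<\operatorname{Re}s<1$ and $s\ne\frac12$. Their Theorem B treats resonant and cuspidal forms.
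- Bruggeman, Choie and Pohl [BCP] treat cusp forms for $\mathrm{SL}_2(\mathbb Z)$ with real weight $k$ and unitary twist, for $0<\operatorname{Re}s<1$ and $s\not\equiv\pm k/2 \bmod 1$.

### What is new

Theorems A and B hold for all finitely generated, non-elementary, non-cocompact groups. They allow complex weights and non-unitary twists, and $s$ is not confined to a strip. Theorems A and C together describe the solution space for **every** $s\in\mathbb C$ when the group is cofinite and the weight is zero. This includes all the values excluded in [B] and [DH]. Theorem D gives the exact obstruction to $\Gamma$-decompositions, for every Fuchsian group and without growth conditions.

The integral $\psi(x)=\int|x-t|^{-2s}\,d\alpha(t)$ behind the correspondence goes back to Lewis [L]. It is used in [B, §10], [LZ] and, for compact surfaces, [LT]. Our main point is that it is an isomorphism on each arc separately, before any group acts. Functional equations attached to tessellations follow the approach of [P]. The expansions and the continuation argument in §6 adapt [LZ, Ch. III].

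## 2. Definitions and results

Let $\mathfrak H$ and $\mathfrak H^-$ be the upper and lower half-planes, $\mathbb T=\mathbb P^1(\mathbb R)$, and $\mathbb N_0=\{0,1,2,\dots\}$. Let $\Gamma\subset G=\mathrm{PSL}_2(\mathbb R)$ be discrete, with limit set $\Lambda$, and put $\Omega=\mathbb T\setminus\Lambda$. A *cusp* is a parabolic fixed point. An *arc* $K=[p,q]$ is a closed connected proper subset of $\mathbb T$, running from $p$ to $q$ in the positive direction. Single points count as arcs.

### Twists

The universal cover $\tilde G$ consists of the pairs $(g,\ell)$, where $\ell$ is a branch of $\log g'$ on $\mathfrak H$. Its centre is generated by $\kappa=(1,2\pi i)$. The universal cover $\tilde{\mathbb T}$ consists of the pairs $(t,\theta)$, where $\theta(z)$ is a branch of $\arg\,(z-t)^2$ on $\mathfrak H$. For $t=\infty$, $\theta$ is a constant in $2\pi\mathbb Z$. The action is
$$(g,\ell)(t,\theta)=\big(gt,\ (\theta+\operatorname{Im}\ell)\circ g^{-1}\big).$$

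A *twist* is any finite-dimensional representation $\chi:\tilde\Gamma\to\mathrm{GL}(V)$ of the preimage of $\Gamma$ in $\tilde G$. It defines a local system $\mathcal V$ on $\mathbb T$. Sections of $\mathcal V$ are locally constant $V$-valued functions $v$ upstairs with $v\circ\kappa=\chi(\kappa)v$. The group $\Gamma$ acts by $\gamma v=\chi(\tilde\gamma)\,v\circ\tilde\gamma^{-1}$.

Write $V_K$ for the sections over an arc $K$. For $K'\subset K$, restriction identifies $V_K$ with $V_{K'}$. If $\chi$ is a representation of $\Gamma$ itself, then every $V_K$ is just $V$.

To *place a cusp at $\infty$* means to conjugate $\Gamma$ so that the stabilizer of the cusp is generated by $T:z\mapsto z+1$. We then put $M=\chi(T,0)$. We call $\chi$ *unitary at the cusps* if each such $M$ is diagonalizable with eigenvalues of modulus one.

### Densities

An $s$-density is an expression $f(x)|dx|^s$, with the natural action of $G$. Let $\mathcal B_s$ be the sheaf of hyperfunction $s$-densities with values in $\mathcal V$, and $\mathcal B_s[K]$ the space of its sections supported in $K$. We use two standard facts [S, Ch. 1]: this sheaf is flabby, and $\mathcal B_{1-s}[K]$ is the space of continuous $V_K$-valued functionals on the analytic $s$-densities near $K$.

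Let $\mathrm{AH}_s$ be the space of $\Gamma$-invariant sections of $\mathcal B_s$ supported in $\Lambda$. For cofinite $\Gamma$ and trivial $\chi$, this is Bruggeman's space $A^{2s-1}_{-\omega}(\Gamma)$.

Let $\mathcal H_s[K]$ be the space of $V_K$-valued analytic $s$-densities on $\mathbb T\setminus K$ whose coefficient continues holomorphically to both $\mathfrak H$ and $\mathfrak H^-$. This condition does not depend on the real projective coordinate. For example, $\mathcal H_s[\infty]$ is the space of entire $V$-valued functions.

### The functional equation

Except in Theorem D and §§3–4, assume that $\Gamma$ is finitely generated, non-elementary and not cocompact.

A *wall system* is a non-empty, locally finite, $\Gamma$-invariant set of disjoint complete geodesics, called *walls*, such that:

- there are finitely many $\Gamma$-orbits of walls;
- each endpoint of a wall is a cusp or lies in $\Omega$;
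- each complementary component, called a *cell*, has finitely many sides, and its closure meets $\Lambda$ only in endpoints of those sides.

Wall systems always exist (Lemma 5.1). Fix one.

An *oriented wall* $e$ is a wall together with one of its two half-planes. Let $K_e$ be the arc at infinity of that half-plane, and $\bar e$ the opposite orientation. Write $e\to f$ if $\bar e$ and $f$ are distinct outward sides of one cell. In that case $K_f\subset K_e$.

Let $\mathrm{FE}_s$ be the space of families $\psi_e\in\mathcal H_s[K_e]$ that are equivariant, meaning $\psi_{\gamma e}=\gamma\psi_e$, and satisfy
$$\psi_e=\sum_{e\to f}\psi_f .\tag{2}$$
By equivariance, this is a finite system of finite-term functional equations in finitely many unknown functions.

Given $\delta_c\in\mathcal H_s[c]$ for every cusp $c$, put $\delta_x=0$ for $x\in\Omega$ and
$$(d\delta)_e=\delta_p-\delta_q\qquad\text{for }K_e=[p,q].$$
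This solves (2) by telescoping. The families $d\delta$ with $\delta$ equivariant form the space $\mathrm{BFE}_s\subset\mathrm{FE}_s$ of *boundary solutions*.

**Examples.** For the modular group with the Farey tessellation, (2) is (1). The boundary solutions are $Q(z)-z^{-2s}Q(-1/z)$ with $Q$ entire and $1$-periodic. For the Hecke group of width $L>2$, take the orbit of the line $\operatorname{Re}z=L/2$. This gives the equations and boundary solutions of [BP].

### The normalization

Suppose that $2s\notin-\mathbb N_0$ and that $\chi$ is unitary at the cusps. Place a cusp at $\infty$ so that $K_e=[\infty,0]$ for some $e$. Identify $V_{K_e}$ and $V_{K_{\bar e}}$ with $V$ by evaluation at $(\infty,0)\in\tilde{\mathbb T}$. Put $\psi^+=\psi_e$ and $\psi^-=\psi_{\bar e}$.

Lemma 6.1 gives unique asymptotic expansions
$$\psi^\pm(x)\sim Q^\pm(x)+C^\pm\phi_s(|x|)+\sum_{m\ge0}c_m^\pm|x|^{-2s-m}\qquad(x\to\pm\infty).\tag{3}$$
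Here $Q^\pm(x+1)=MQ^\pm(x)$, and $\phi_s(x)=x^{1-2s}/(2s-1)$, except that $\phi_{1/2}(x)=-\log x$. Define
$$\Psi_s=\{\psi\in\mathrm{FE}_s:\ Q^+=Q^-\text{ at every cusp}\}.$$

### Results

**Theorem A.** *For every twist $\chi$ and every $s$ with $2s\notin-\mathbb N_0$, there is a canonical exact sequence*
$$0\to\mathrm{BFE}_s\to\mathrm{FE}_s\to\mathrm{AH}_{1-s}\to0 .$$
*If $\chi$ is unitary at the cusps, the last map restricts to a bijection $\Psi_s\to\mathrm{AH}_{1-s}$.*

Now suppose that $\chi(\kappa)=e^{\pi ik}$ with $k\in\mathbb C$. Put
$$u|_k(g,\ell)=e^{ik\operatorname{Im}\ell/2}\,u\circ g,\qquad \Delta_k=-y^2(\partial_x^2+\partial_y^2)+iky\,\partial_x .$$
Let $\mathcal E_{s,k}$ be the space of $u:\mathfrak H\to V$ such that

- $\Delta_ku=s(1-s)u$;
- $u|_k\tilde\gamma=\chi(\tilde\gamma)u$ for all $\tilde\gamma\in\tilde\Gamma$;
- $y^{-s}u$ extends real-analytically across $\Omega\cap\mathbb R$.

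The last condition is the funnel condition of [BP]. It is empty for cofinite groups. There is no growth condition at the cusps.

Call $u$ *resonant* if $u=v\,y^{1-s}+O(e^{-\varepsilon y})$, for some $v\in V$ and $\varepsilon>0$, at each cusp placed at $\infty$. Call it a *cusp form* if moreover every $v$ is zero.

An *analytic solution* is an equivariant solution of (2) in which $\psi_e$ is only required to be real-analytic on $\mathbb T\setminus K_e$.

**Theorem B.** *Suppose that none of $2s$, $s+\frac k2$, $s-\frac k2$ lies in $-\mathbb N_0$. Then*
$$\mathrm{FE}_s/\mathrm{BFE}_s\cong\mathcal E_{s,k}.$$
*If $\chi$ is unitary at the cusps, then $\Psi_s\cong\mathcal E_{s,k}$, and under this bijection:*

1. *Cusp forms correspond exactly to the analytic solutions whose densities $\psi_e$ are $C^\infty$ up to the endpoints. For $\operatorname{Re}s>0$, it is equivalent to require that the densities be bounded.*
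2. *For $s\ne\frac12$, resonant forms correspond exactly to the analytic solutions with all $Q^\pm=0$.*

Let $\mathrm{Pol}_n$ be the polynomials of degree at most $n$, with the action of weight $-n$. Let $\mathcal M_{-n}$ be the space of holomorphic $F:\mathbb C\setminus\mathbb R\to V$ with $(cz+d)^nF(\gamma z)=\chi(\gamma)F(z)$ for all $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma$.

**Theorem C.** *Let $\Gamma$ be cofinite, let $\chi$ be any finite-dimensional representation of $\Gamma$, and let $2s=-n$ with $n\in\mathbb N_0$. If $n$ is odd, then $\mathrm{FE}_s/\mathrm{BFE}_s\cong\mathrm{AH}_s$. If $n$ is even, there is an exact sequence*
$$0\to H^1(\Gamma,\mathrm{Pol}_n\otimes V)\to\mathrm{FE}_s/\mathrm{BFE}_s\to\mathcal M_{-n}\to0 .$$

For the modular group and $s\notin\mathbb Z$, the intertwining operator of [B, §4] identifies $\mathrm{AH}_{1-s}$ with $\mathrm{AH}_s$, and Bruggeman's limit condition selects a complement of $\mathrm{BFE}_s$. So Theorems A and C contain his theorem.

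A *parting* of a hyperfunction $\alpha$ at $x$ is a decomposition $\alpha_x=\alpha_x^-+\alpha_x^+$ of its germ, with the two terms supported in the closed left and right half-neighbourhoods of $x$. A *$\Gamma$-decomposition* on an invariant set $X\subset\mathbb T$ is an equivariant choice of partings at all points of $X$. This is the reformulation given in [B, §7].

Let $\alpha$ be a $\Gamma$-invariant section of $\mathcal B_{1-s}$, and let $x$ have non-trivial stabilizer $\langle h\rangle$. Let $I_x$ be the space of $h$-invariant germs at $x$ of analytic $s$-densities with values in the dual system $\mathcal V^*$. Each $\varphi\in I_x$ extends by invariance to the component $J$ of $\mathbb T\setminus\operatorname{Fix}(h)$ that begins at $x$. Put
$$\operatorname{per}_x(\alpha,\varphi)=\int_{\langle h\rangle\backslash J}\alpha\,\varphi .$$

**Theorem D.** *Let $\Gamma$ be any Fuchsian group, $\chi$ any twist and $s\in\mathbb C$. The spaces $I_x$ are finite-dimensional, and they vanish at cusps if $2s\notin-\mathbb N_0$. An invariant $\alpha\in\mathcal B_{1-s}(\mathbb T)$ has a $\Gamma$-decomposition on $X$ if and only if $\operatorname{per}_x(\alpha,\cdot)=0$ for every $x\in X$ with non-trivial stabilizer.*

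*In particular, let $\chi$ be trivial, and let $\nu=1-2s$ be the parameter of $\alpha$ in the notation of [B].*

1. *If $\operatorname{Re}\nu\notin\{1,3,5,\dots\}$, every $\alpha$ has a $\Gamma$-decomposition on every $X$.*
2. *On the set of cusps, a $\Gamma$-decomposition fails to exist exactly when $\nu\in\{1,3,5,\dots\}$ and $\alpha$ has a non-zero constant Fourier coefficient at some cusp.*

Thus the boundary values $E_{2j}(t+i0)|dt|^j$ of the holomorphic Eisenstein series of the modular group, $j\ge2$, are counterexamples to the suggestion in [B].

## 3. The Stieltjes transform on an arc

Write $(p)_m=p(p+1)\cdots(p+m-1)$.

**Lemma 3.1.** *Let $D\subset\mathbb C$ be open and star-shaped about $0$, and let $p,q\notin-\mathbb N_0$. If $f=\sum f_mw^m$ continues holomorphically to $D$, then so does $\sum\frac{(p)_m}{(q)_m}f_mw^m$.*

*Proof.* Choose $N\in\mathbb N_0$ with $\operatorname{Re}(p+N)>0$ and $\operatorname{Re}(q+N-p)>0$. After subtracting a polynomial, we may assume $f_m=0$ for $m<N$. Then
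$$\prod_{j=0}^{N-1}(w\partial_w+q+j)\int_0^1\tau^{p-1}(1-\tau)^{q+N-p-1}f(\tau w)\,d\tau$$
is holomorphic on $D$. Its $m$-th coefficient is $f_m\,\Gamma(q+N-p)\Gamma(p+m)/\Gamma(q+m)$. This is a fixed non-zero multiple of $f_m(p)_m/(q)_m$. ∎

The kernel $|x-t|^{-2s}|dx|^s|dt|^s$ is $G$-invariant. For $\beta\in\mathcal B_{1-s}[K]$ define
$$(\mathcal S_s\beta)(x)=\big\langle\beta,\ |x-t|^{-2s}|dt|^s\big\rangle\,|dx|^s\qquad(x\in\mathbb T\setminus K).$$
This map commutes with $\Gamma$ and with enlarging $K$.

**Proposition 3.2.** *If $2s\notin-\mathbb N_0$, then $\mathcal S_s:\mathcal B_{1-s}[K]\to\mathcal H_s[K]$ is bijective for every arc $K$.*

*Proof.* Choose a coordinate with $0\in K\subset\mathbb R$, and put $w=1/x$. In the coordinate $w$, the set $\mathbb P^1(\mathbb C)\setminus K$ is a domain $D\subset\mathbb C$ star-shaped about $0$. The space $\mathcal H_s[K]$ consists of the $f(w)|dw|^s$ with $f$ holomorphic on $D$. The coefficient of $\mathcal S_s\beta$ is
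$$\langle\beta,(1-wt)^{-2s}\rangle=\sum_{m\ge0}\frac{(2s)_m}{(1)_m}\langle\beta,t^m\rangle\,w^m .$$

For $2s=1$, the claim is the classical fact that the Cauchy transform identifies the hyperfunctions supported in $K$ with the holomorphic functions on $\mathbb P^1(\mathbb C)\setminus K$ vanishing at infinity. The general case follows from Lemma 3.1, applied with $(p,q)=(2s,1)$ and with $(p,q)=(1,2s)$. ∎

**Lemma 3.3.** *Let $h$ generate the stabilizer of a cusp $c$. Then $1-h$ is surjective on $\mathcal H_s[c]$ for every $s$. It is surjective on $\mathcal B_{1-s}[c]$ if $2s\notin-\mathbb N_0$.*

*Proof.* Place $c$ at $\infty$. We may take $h=T$, which acts on entire functions by $f(z)\mapsto Mf(z-1)$. Write $M=e^A$ and $f(z)=e^{zA}g(z)$. Then
$$f(z)-Mf(z-1)=e^{zA}\big(g(z)-g(z-1)\big).$$
By Guichard's theorem [G], every entire function has the form $g(z)-g(z-1)$ with $g$ entire. This proves the first claim. Proposition 3.2 gives the second. ∎

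## 4. Proof of Theorem D

Partings exist by flabbiness. A $\Gamma$-decomposition amounts to a $\Gamma_x$-invariant parting at one point $x$ of each orbit in $X$. If $\Gamma_x=1$, there is no condition. Otherwise $\Gamma_x=\langle h\rangle$ with $h$ parabolic or hyperbolic. Choose $h$ so that it moves the points just to the right of $x$ towards $x$.

**Step 1: $I_x$ is finite-dimensional, and its annihilator in $\mathcal B_{1-s}[x]$ is the image of $1-h$.**

Take a projective coordinate $t$ with $x=0$. Elements $\delta\in\mathcal B_{1-s}[x]$ correspond to the moment sequences $\mu_m=\langle\delta,t^m\rangle\in V_x$ with $|\mu_m|^{1/m}\to0$.

Suppose $h$ is hyperbolic. We may take $h(t)=\rho t$ with $0<\rho<1$. Let $A$ be the action of $h$ on $V_x$. Then $1-h$ multiplies $\mu_m$ by $1-\rho^{m+s}A$. For large $m$ these matrices have uniformly bounded inverses. The claim therefore reduces to linear algebra on finitely many moments.

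Suppose $h$ is parabolic and $2s\notin-\mathbb N_0$. Then $1-h$ is surjective by Lemma 3.3. Since $I_x$ annihilates the image, $I_x=0$.

Suppose $h$ is parabolic and $2s=-n$. By Bol's identity, $\partial^{n+1}$ maps $s$-densities $G$-equivariantly to $(1-s)$-densities. It maps $\mathcal B_s[x]$ onto the subspace $\{\mu_0=\dots=\mu_n=0\}$ of $\mathcal B_{1-s}[x]$. Lemma 3.3, with $1-s$ in place of $s$, shows that this subspace lies in the image of $1-h$. Hence $I_x$ consists of polynomials of degree at most $n$, and the claim again reduces to finite dimensions.

**Step 2: the obstruction.**

Take any parting at $x$. For $x'$ slightly to the right of $x$, choose $\beta$ supported in $[x,x']$, equal to $\alpha$ on $(x,x')$, and with germ $\alpha_x^+$ at $x$. Then
$$\beta-h\beta=\delta+\eta,\qquad\delta\in\mathcal B_{1-s}[x],\quad\operatorname{supp}\eta\subset[hx',x'].$$
The parting is invariant exactly when $\delta=0$. Changing the parting changes $\delta$ by an arbitrary element of $(1-h)\mathcal B_{1-s}[x]$. By Step 1, an invariant parting exists exactly when $\delta$ annihilates $I_x$.

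We have $\sum_{j\in\mathbb Z}h^j\eta=\alpha$ on $J$. This holds near $x$ by telescoping, and then on all of $J$ by invariance. For $\varphi\in I_x$ we have $\langle\beta-h\beta,\varphi\rangle=0$, so
$$\langle\delta,\varphi\rangle=-\langle\eta,\varphi\rangle=-\operatorname{per}_x(\alpha,\varphi).$$
This proves the criterion.

**Step 3: trivial $\chi$.**

At a hyperbolic fixed point, $I_x\neq0$ requires $\rho^{m+s}=1$ for some $m\ge0$. This forces $\operatorname{Re}\nu=1+2m$.

At a cusp placed at $\infty$, $I_x\ne0$ requires $2s=-n$, that is, $\nu=n+1$. By Step 1, $I_x$ is then spanned by the germ $\varphi$ equal to $|dt|^s$ near $-\infty$ and to $(-1)^n|dt|^s$ near $+\infty$. Its period is the constant Fourier coefficient $A_0$ of $\alpha|_{\mathbb R}$.

Now let $\beta$ be supported in a small arc around $\infty$ and equal to $\alpha$ in its interior. Then $\beta-h\beta$ consists of one piece at each end of the arc, and
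$$0=\langle\beta-h\beta,\varphi\rangle=A_0-(-1)^nA_0 .$$
So $A_0=0$ automatically when $n$ is odd. This proves assertions 1 and 2. ∎

## 5. Wall systems and the exact sequence

The limit set accumulates at every cusp from both sides. We use this repeatedly.

**Lemma 5.1.** *Every finitely generated, non-elementary, non-cocompact $\Gamma$ has a wall system.*

*Proof.* The group $\Gamma$ lies in a cofinite group $\Gamma'$ with cusps. Indeed, if $\Gamma$ is not cofinite, glue to each boundary geodesic of its convex core a pair of pants with two cusps.

Epstein and Penner [EP] attach to a finite-area surface with chosen horoballs at its cusps a canonical decomposition into finitely many ideal polygons. Apply this to a torsion-free subgroup of finite index in $\Gamma'$, with $\Gamma'$-invariant horoballs. We obtain a locally finite, $\Gamma'$-invariant tessellation of $\mathfrak H$ by ideal polygons, whose vertices are cusps of $\Gamma'$.

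Every limit point of $\Gamma$ is conical or a cusp of $\Gamma$, and parabolic fixed points of a discrete group are not conical [BM]. A conical point for $\Gamma$ is conical for $\Gamma'$. So each vertex is a cusp of $\Gamma$ or lies in $\Omega$.

The dual graph of the tessellation is a tree. Take a finite subtree $F$, with at least one edge, that contains a base polygon and its images under a finite generating set of $\Gamma$. Then $\Gamma F$ is a subtree. Let the walls be the geodesics dual to its edges.

Each cell is a polygon of $\Gamma F$ together with the half-planes behind its discarded sides. Such a half-plane contains no $\Gamma$-translate of the base polygon, so its open arc at infinity lies in $\Omega$. The endpoints of that arc cannot be cusps of $\Gamma$, so they lie in $\Omega$ too. All the conditions follow. ∎

Every wall system has the following three properties.

**(W1)** *Cells and walls form a tree. The arcs of the outward sides of a cell have disjoint interiors and cover $\Lambda$.*

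This is immediate from the definition.

**(W2)** *Fix $e$, and let $f$ range over the ends of chains $e\to\cdots\to f$ of length $n$. As $n\to\infty$, both $\operatorname{diam}K_f$ and $\operatorname{dist}(K_f,\Lambda)$ tend to zero uniformly, in the spherical metric.*

By local finiteness, these walls leave every compact subset of $\mathfrak H$. Since $K_f\subset K_e$, the diameters tend to zero. The second claim follows because every wall passes within a fixed hyperbolic distance of the orbit $\Gamma i$.

**(W3)** *For each cusp $c$, the $e$ whose arc begins at $c$ form a chain $\cdots\to e_0\to e_1\to\cdots$. If $e_j\to f$ and $f\ne e_{j+1}$, then $c\notin K_f$.*

Place $c$ at $\infty$. A non-vertical wall does not cross its translate, so its Euclidean diameter is at most $1$. If there were no vertical walls, the region $y>\frac12$ would lie in one cell, contradicting the condition on closures of cells. So the vertical walls form a non-empty discrete periodic set. Two consecutive ones bound a common cell, whose other sides lie between them.

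**Proposition 5.2.** *Let $s\in\mathbb C$. There is a $\Gamma$-equivariant linear bijection between*

- *solutions $\beta_e\in\mathcal B_{1-s}[K_e]$ of (2), not assumed equivariant, and*
- *sections $\alpha\in\mathcal B_{1-s}(\mathbb T)$ supported in $\Lambda$, together with a parting at every cusp.*

*It satisfies $\alpha=\beta_e+\beta_{\bar e}$ for every $e$. The solutions with $\alpha=0$ are the $d\delta$, for a unique $\delta\in\prod_c\mathcal B_{1-s}[c]$.*

*Proof.* Let $\beta$ be a solution. Iterating (2) and using (W2) gives $\operatorname{supp}\beta_e\subset\Lambda$. If $f_1,\dots,f_m$ are the outward sides of a cell, then (2) for $\bar f_j$ says
$$\beta_{f_j}+\beta_{\bar f_j}=\beta_{f_1}+\dots+\beta_{f_m}.\tag{4}$$
The tree is connected, so $\alpha=\beta_e+\beta_{\bar e}$ is independent of $e$.

If $K_e$ begins at a cusp $c$, let $\alpha_c^+$ and $\alpha_c^-$ be the germs of $\beta_e$ and $\beta_{\bar e}$ at $c$. By (W3), this parting does not depend on $e$.

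Conversely, let $\alpha$ and partings be given. For $K_e=[p,q]$, define $\beta_e$ to be $\alpha$ on the interior of $K_e$ and zero outside $K_e$, with germs $\alpha_p^+$ at $p$ and $\alpha_q^-$ at $q$. At an endpoint in $\Omega$, take the zero germ.

We check on stalks that both sides of (4) equal $\alpha$. This is clear for the left side. For the right side, all germs at points of $\Omega$ vanish. By (W1), a point of $\Lambda$ is of one of two kinds. Either it is interior to one $K_{f_j}$ and lies in no other, or it is a cusp at which exactly one of these arcs ends and exactly one begins. In both cases the germs add up to that of $\alpha$.

The two constructions are mutually inverse. The partings of $0$ are given by $\alpha_c^\pm=\pm\delta_c$, which proves the last statement. ∎

**Proof of the exact sequence in Theorem A.** Given $\psi\in\mathrm{FE}_s$, put $\beta_e=\mathcal S_s^{-1}\psi_e$. By Proposition 3.2, this identifies $\mathrm{FE}_s$ with the equivariant solutions in Proposition 5.2. Send $\psi$ to
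$$\alpha=\mathcal S_s^{-1}\psi_e+\mathcal S_s^{-1}\psi_{\bar e}\in\mathrm{AH}_{1-s}.\tag{5}$$
By Proposition 5.2, the kernel is $\mathrm{BFE}_s$. The image consists of the $\alpha$ that have a $\Gamma$-decomposition on the cusps. By Theorem D, this is all of $\mathrm{AH}_{1-s}$. ∎

## 6. Behaviour at the cusps

In this section $2s\notin-\mathbb N_0$ and $\chi$ is unitary at the cusps. By (W3), changing the wall at a cusp changes $\psi^\pm$ only by densities analytic at that cusp. So it suffices to consider one wall at each cusp.

**Lemma 6.1.** *Every analytic solution has unique expansions (3). The function $\psi^\pm-Q^\pm$ is holomorphic on a half-plane $\pm\operatorname{Re}z>R$, and its expansion holds in a sector about the real axis. If $\psi\in\mathrm{FE}_s$, then $Q^\pm$ is entire.*

*Proof.* We treat $\psi^+$; the other case is symmetric. Splitting $V$ into eigenspaces, we may assume that $M=\lambda$ is a scalar with $|\lambda|=1$.

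We use the Lerch function
$$\zeta_\lambda(r,z)=\sum_{n\ge0}\lambda^{-n}(z+n)^{-r}=\frac1{\Gamma(r)}\int_0^\infty\frac{t^{r-1}e^{-zt}}{1-\lambda^{-1}e^{-t}}\,dt\qquad(\operatorname{Re}z>0).$$
It continues to all $r$, apart from a pole at $r=1$ when $\lambda=1$. At that pole we subtract $1/(r-1)$. In all cases
$$\zeta_\lambda(r,z)-\lambda^{-1}\zeta_\lambda(r,z+1)=z^{-r}.$$
By Watson's lemma, $\zeta_\lambda(r,z)$ has an asymptotic expansion on $|\arg z|\le\pi/4$ in the powers $z^{-r-m}$, $m\ge0$. If $\lambda=1$, there is an additional leading term $\phi_{r/2}(z)$.

The density $\psi_e-\psi_{T^{-1}e}$ has coefficient $g(x)=\psi^+(x)-\lambda^{-1}\psi^+(x+1)$. By (W3) this density is analytic at $\infty$. So $g(z)=\sum_{m\ge0}g_mz^{-2s-m}$, convergent for large $|z|$. Let $g^{(N)}$ be the part with $m\ge N$, and for large $N$ put
$$\psi^0(z)=\sum_{m<N}g_m\zeta_\lambda(2s+m,z)+\sum_{n\ge0}\lambda^{-n}g^{(N)}(z+n).$$
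This is independent of $N$ and holomorphic on a right half-plane. The last sum is $O(|z|^{1-2\operatorname{Re}s-N})$.

The function $\psi^0$ satisfies the same difference equation as $\psi^+$. Hence $Q^+=\psi^+-\psi^0$ satisfies $Q^+(x+1)=\lambda Q^+(x)$, and (3) follows. If $\psi\in\mathrm{FE}_s$, then $Q^+$ is holomorphic on a right half-plane, hence entire by periodicity.

For uniqueness, suppose that an expression of the form (3) is asymptotic to $0$. Since $Q^+$ is bounded, the unbounded terms vanish. At most one remaining power term fails to tend to zero. Because $2s\notin-\mathbb N_0$, it has the form $vx^{i\tau}$ with real $\tau\neq0$. Thus
$$\lambda^nQ^+(x)+v(x+n)^{i\tau}\to0\qquad(n\to\infty).$$
If $v\ne0$, comparing $n$ with $n+1$ gives $\lambda=1$. Then $(x+n)^{i\tau}$ converges, which is false. So $v=0$ and $Q^+=0$. The other coefficients then vanish in turn. ∎

**End of the proof of Theorem A.** For $\psi=d\delta$ we have $Q^+=\delta_\infty=-Q^-$. The functions $\delta_\infty$ can be prescribed independently on the cusp orbits, as arbitrary entire functions with $\delta_\infty(z+1)=M\delta_\infty(z)$. Hence $\mathrm{FE}_s=\Psi_s\oplus\mathrm{BFE}_s$. ∎

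**Lemma 6.2.** *An analytic solution with all $Q^\pm=0$ belongs to $\mathrm{FE}_s$. An analytic solution is smooth up to the endpoints if and only if all $Q^\pm$ and $C^\pm$ vanish. For $\operatorname{Re}s>0$, this is also equivalent to boundedness.*

*Proof.* By (W2) and iteration of (2), each $\psi_e$ continues analytically across any endpoint in $\Omega$.

Suppose that all $Q^\pm=0$. By Lemma 6.1, $\psi_e$ continues to a sector at each cuspidal endpoint. It therefore continues to a lens around $\mathbb T\setminus K_e$, bounded by two circular arcs that meet $\mathbb T$ at a small angle $\varepsilon$. Möbius maps preserve angles and there are finitely many orbits of walls. So one $\varepsilon$ works for all $e$.

The complement of the lens of $f$ contains $K_f$, and its diameter tends to zero with that of $K_f$. Fix $e$ and a small $r>0$. By (W2), for large $n$, the lens of every $n$-th successor of $e$ contains all points at distance more than $r$ from $K_e$. The $n$-th iterate of (2) thus continues $\psi_e$ to all such points of $\mathfrak H$ and $\mathfrak H^-$. Letting $r\to0$ gives $\psi_e\in\mathcal H_s[K_e]$.

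Smoothness at a cusp means that $|x|^{2s}\psi^\pm(x)$ is a smooth function of $1/|x|$ up to $0$. If so, Taylor's theorem and the uniqueness of (3) give $Q^\pm=0$ and $C^\pm=0$. The converse holds because an asymptotic expansion in a sector can be differentiated termwise.

If $\operatorname{Re}s>0$ and $\psi^\pm=O(|x|^{-2\operatorname{Re}s})$, then $\psi^\pm\to0$. The uniqueness argument of Lemma 6.1 gives $Q^\pm=0$, and the bound then gives $C^\pm=0$. ∎

## 7. Proof of Theorem B

Put $a=s+k/2$ and $b=s-k/2$. By hypothesis, $a$, $b$ and $a+b$ are not in $-\mathbb N_0$. Define a density on $\tilde{\mathbb T}$ by
$$R_z(t,\theta)=\Big(\frac y{|z-t|^2}\Big)^se^{-ik\theta(z)/2}\,|dt|^s .$$
It is a branch of $y^s(z-t)^{-a}(\bar z-t)^{-b}|dt|^s$.

For $\alpha\in\mathcal B_{1-s}(\mathbb T)$, the product $\alpha R_z$ descends to a $1$-density on $\mathbb T$. Define the Poisson transform $P\alpha(z)=\int_{\mathbb T}\alpha R_z$. As a function of $z$, the kernel is a multiple of a $|_k$-translate of $y^s$. Hence $\Delta_kP\alpha=s(1-s)P\alpha$. The definitions also give
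$$P(\gamma\alpha)|_k\tilde\gamma=\chi(\tilde\gamma)P\alpha .$$

The next lemma is the weight $k$ form of Helgason's theorem [H]. We include the short proof.

**Lemma 7.1.** *$P$ is a bijection from $\mathcal B_{1-s}(\mathbb T)$ onto the $V$-valued solutions of $\Delta_ku=s(1-s)u$ on $\mathfrak H$.*

*Proof.* Put $w=\frac{z-i}{z+i}$ and $\xi=\frac{t-i}{t+i}$. Then
$$R_z=j(z)\,(1-w\bar\xi)^{-a}(1-\bar w\xi)^{-b}R_i,\qquad j(z)=y^s\Big(\frac{z+i}{2i}\Big)^{-a}\Big(\frac{\bar z-i}{-2i}\Big)^{-b}.$$
For $u=jF$, the eigenvalue equation becomes
$$(1-|w|^2)F_{w\bar w}=bwF_w+a\bar wF_{\bar w}+abF .$$
Solutions are real-analytic. Comparing Taylor coefficients shows that the angular Fourier term of order $n\ge0$ is
$$c_nw^n\,{}_2F_1(a+n,b;n+1;|w|^2).$$
For $u=P\alpha$ we have $c_n=\frac{(a)_n}{n!}\int\bar\xi^n\alpha R_i$. Negative orders are symmetric, with $a$ and $b$ exchanged. Since $(a)_n$ and $(b)_n$ never vanish, $P$ is injective.

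For fixed $r<1$, dominated convergence gives ${}_2F_1(a+n,b;n+1;r^2)\to(1-r^2)^{-b}\ne0$. Any solution $F$ is bounded on $|w|=r$, so $c_n=O(r^{-|n|})$ for every $r<1$. The factors $n!/(a)_n$ and $n!/(b)_n$ grow at most polynomially. The required Fourier coefficients of $\alpha R_i$ therefore grow subexponentially, and they define a hyperfunction with $P\alpha=u$. ∎

**Boundary values.** The form of the kernel shows that $y^{-s}P\alpha(z)=U(z,\bar z)$, where $U(z,z')$ is holomorphic on $\mathfrak H\times\mathfrak H^-$ and satisfies
$$(z-z')U_{zz'}=bU_z-aU_{z'}.\tag{6}$$

Let $U$ be any solution of (6) that is holomorphic near a point of the diagonal, and put $\psi(z)=U(z,z)$. Write $U=\sum_m U_m(z')(z-z')^m$. Then (6) gives $(m+1)(m+2s)U_{m+1}=(m+a)U_m'$. Hence
$$U(z,z')=\sum_{m\ge0}\frac{(a)_m}{(2s)_m}\frac{\psi^{(m)}(z')}{m!}(z-z')^m .\tag{7}$$
In particular, $U$ is determined by its diagonal values. For $k=0$, this is the relation between boundary germs and analytic vectors used in [BLZ].

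Let $\beta\in\mathcal B_{1-s}[K]$, and let $I\subset\mathbb R\setminus K$ be an interval. Trivialize $V_K$ using the lift of $K$ on which $\theta$ has boundary value $0$ along $I$. Then $y^{-s}P\beta$ is real-analytic across $I$, with boundary value $\mathcal S_s\beta$. For the two arcs in (3), this is the trivialization chosen there.

**Lemma 7.2.** *The function $y^{-s}P\alpha$ extends real-analytically across $x_0\in\mathbb R$ if and only if $x_0\notin\operatorname{supp}\alpha$.*

*Proof.* We have just seen one direction. For the other, the hypothesis extends $U$ holomorphically to $D\times D$, for a disc $D$ centred at $x_0$. Let $\psi$ be its diagonal value.

For $z'=x_0-i\varepsilon\in D$, the function $U(\cdot,z')$ is holomorphic on $D\cup\mathfrak H$. Apply Lemma 3.1 to (7), centred at $z'$, with $(p,q)=(2s,a)$. It continues $\psi$ to all points that can be joined to $z'$ by a segment in $D\cup\mathfrak H$. As $\varepsilon\downarrow0$, these sets increase to $D\cup\mathfrak H$. So $\psi$ continues to $\mathfrak H$. Exchanging $(z,a)$ with $(z',b)$ continues it to $\mathfrak H^-$.

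Thus $\psi\in\mathcal H_s[K]$ for $K=\mathbb T\setminus D$. By Proposition 3.2, $\psi=\mathcal S_s\beta$ with $\beta$ supported in $K$. By (7), $P\beta=P\alpha$. Lemma 7.1 gives $\alpha=\beta$. ∎

The two lemmas show that $P:\mathrm{AH}_{1-s}\to\mathcal E_{s,k}$ is bijective. If $\infty\in\Omega$, that point is covered by $\Gamma$-invariance. With Theorem A, this proves the two isomorphisms in Theorem B.

It remains to identify the cusp forms and the resonant forms. Assume that $\chi$ is unitary at the cusps.

**Lemma 7.3.** *Let $\psi\in\mathrm{FE}_s$, let $\alpha$ be given by (5), and put $u=P\alpha$. At a cusp placed at $\infty$ we have $C^-=e^{-\pi ik}C^+$ and*
$$u(z)=u_0(z)+C^+E(y)+O(e^{-\varepsilon y})\qquad(y\to\infty).$$
*Here $y^{-s}u_0$ is the solution (7) with diagonal value $Q^++Q^-$. If $s\ne\frac12$, then $E(y)$ is a non-zero multiple of $y^{1-s}$. If $s=\frac12$, then $E(y)=y^{1/2}(c_1\log y+c_2)$ with $c_1\neq0$.*

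*Proof.* Again we may assume $M=\lambda$. Put $\beta_e=\mathcal S_s^{-1}\psi_e$ and
$$\eta=\beta_e-T^{-1}\beta_e=T^{-1}\beta_{\bar e}-\beta_{\bar e}.$$
This hyperfunction is supported in $[-1,0]$, by (W3). Regard it as $V$-valued through the trivialization over $K_e$.

For $(z,z')\in\mathfrak H\times\mathfrak H^-$, let $\Sigma^+$ and $\Sigma^-$ be the sums of
$$\lambda^{-n}(z+n)^{-a}(z'+n)^{-b}=e^{-\pi ik}\lambda^{-n}(-z-n)^{-a}(-z'-n)^{-b}$$
over $n\ge0$ and over $n<0$, respectively. They converge for $\operatorname{Re}s>\frac12$. The left expression extends $\Sigma^+$ to $z,z'\notin(-\infty,0]$. The right expression extends $\Sigma^-$ to $z,z'\notin[1,\infty)$.

Expanding the terms in powers of $1/|n|$ continues both sums meromorphically in $s$, with $k$ fixed. Poles occur only for $\lambda=1$ and $2s\in1-\mathbb N_0$. At $s=\frac12$ the polar parts are independent of $z$ and $z'$, and we subtract them. The resulting functions solve (6), and so do
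$$W^\pm(z,z')=\langle\eta,\Sigma^\pm(z-t,z'-t)\rangle .$$

On the diagonal, the $\Sigma^\pm$ are Lerch functions. By the definition of $\eta$, the function $W^\pm(x,x)$ satisfies the same difference equation as $\psi^\pm(x)$. It has an expansion (3) with no periodic part. By uniqueness,
$$\psi^\pm(x)-W^\pm(x,x)=Q^\pm(x).$$
The same expansion shows that $C^+=\langle\eta,1\rangle$ and $C^-=e^{-\pi ik}C^+$ if $\lambda=1$. If $\lambda\neq1$, both vanish.

Apply (7) to $P\beta_e$ and $P\beta_{\bar e}$ separately, and add. Since $Q^\pm$ is entire, we get on all of $\mathfrak H$
$$u(z)=u_0(z)+y^s\big\langle\eta,(\Sigma^++\Sigma^-)(z-t,\bar z-t)\big\rangle .$$

For $\operatorname{Re}s>\frac12$, Poisson summation gives
$$(\Sigma^++\Sigma^-)(x+iy,x-iy)=\sum_{e^{i\mu}=\lambda}e^{i\mu x}J_\mu(y),\qquad J_\mu(y)=\int_{\mathbb R}\frac{e^{-i\mu\xi}\,d\xi}{(\xi+iy)^{a}(\xi-iy)^{b}} .$$
For $\mu\ne0$, move the contour to $\xi=y\big(\tau-i\operatorname{sgn}(\mu)(\tfrac34+|\tau|)\big)$, $\tau\in\mathbb R$. This shows that $J_\mu$ is entire in $s$. It also gives $J_\mu(y)=O(e^{-|\mu|y/2})$ for $y\ge1$, uniformly in $\mu$ and locally uniformly in $s$. For $\mu=0$, Cauchy's beta integral gives
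$$J_0(y)=e^{-\pi ik/2}\,2^{2-2s}\pi\,\frac{\Gamma(2s-1)}{\Gamma(a)\Gamma(b)}\,y^{1-2s}.$$

The identity therefore continues in $s$ and holds for complex $x$ with $|\operatorname{Im}x|<y/4$. So it may be paired with $\eta$. The terms with $\mu\ne0$ contribute $O(e^{-\varepsilon y})$. Take $E(y)=y^sJ_0(y)$, using the finite part of $J_0$ at $s=\frac12$. It has the stated form because $a,b\notin-\mathbb N_0$. ∎

Write $Q^++Q^-=\sum_\mu v_\mu e^{i\mu x}$. By (7), the $\mu$-th Fourier term of $u_0$ is
$$v_\mu e^{i\mu x}\,y^se^{\mu y}\,{}_1F_1(a;2s;-2\mu y).$$
For $\mu=0$ this is $v_0y^s$, and $y^s$ is linearly independent of $E(y)$. For $\mu\neq0$ it grows exponentially unless $v_\mu=0$. This follows from
$${}_1F_1(a;2s;r)\sim\frac{\Gamma(2s)}{\Gamma(a)}e^rr^{a-2s}\qquad(r\to+\infty)$$
and Kummer's identity ${}_1F_1(a;2s;-r)=e^{-r}{}_1F_1(b;2s;r)$.

Consequently, $u$ is a cusp form exactly when $Q^++Q^-=0$ and $C^\pm=0$ at every cusp. For $s\ne\frac12$, it is resonant exactly when $Q^++Q^-=0$ at every cusp. On $\Psi_s$, the condition $Q^++Q^-=0$ means $Q^\pm=0$. Lemma 6.2 completes the proof of Theorem B. ∎

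## 8. Proof of Theorem C

Now $\Gamma$ is cofinite, so the cells are ideal polygons with cusps as vertices. The local system $\mathcal V$ is constant, and $2s=-n$.

Let $Z$ be the space of all solutions $\psi_e\in\mathcal H_s[K_e]$ of (2), equivariant or not. Put $Y=\prod_c\mathcal H_s[c]$, and consider $d:Y\to Z$. Then $\mathrm{FE}_s=Z^\Gamma$ and $\mathrm{BFE}_s=d(Y^\Gamma)$.

**Step 1: reduction to the kernel and cokernel of $d$.**

Shapiro's lemma and Lemma 3.3 give $H^1(\Gamma,Y)=0$. Since $\Gamma$ is virtually free, $H^2(\Gamma,\ker d)=0$. The sequence $0\to\ker d\to Y\to dY\to0$ therefore yields
$$(dY)^\Gamma/\mathrm{BFE}_s\cong H^1(\Gamma,\ker d),\qquad H^1(\Gamma,dY)=0 .$$
Taking invariants in $0\to dY\to Z\to\operatorname{coker}d\to0$, we obtain
$$0\to H^1(\Gamma,\ker d)\to\mathrm{FE}_s/\mathrm{BFE}_s\to(\operatorname{coker}d)^\Gamma\to0 .\tag{8}$$

**Step 2: reduction to polynomials.**

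Let $\mathcal N[K]\subset\mathcal H_s[K]$ be the kernel of $\partial^{n+1}$. For $K'\subset K$, the map $\mathcal N[K']\to\mathcal N[K]$ is bijective. There are exact sequences
$$0\to\mathcal N[K]\to\mathcal H_s[K]\to\mathcal B_s[K]\to0,\tag{9}$$
compatible with $\Gamma$ and with inclusions of arcs.

- For odd $n$, use $\mathcal S_{1-s}^{-1}\circ\partial^{n+1}$. It is surjective because $\mathbb P^1(\mathbb C)\setminus K$ is simply connected.
- For even $n$, the space $\mathcal H_s[K]$ consists of the sections of $\mathcal O(n)\otimes V$ over $\mathbb P^1(\mathbb C)\setminus K$. Use the jump across $K$. It is surjective because $H^1(\mathbb P^1,\mathcal O(n))=0$.

Every solution of (2) with values in the spaces $\mathcal B_s[K_e]$ lifts to $Z$, and the lifts on the outward sides of one base cell can be prescribed. To see this, first treat the walls oriented away from the base cell, moving outward. At each step, lift the successors arbitrarily and correct one of them by an element of $\mathcal N$. The values on the walls oriented towards the base cell are then determined recursively by (2).

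Let $d_{\mathcal N}$ be the map $d$ from $\prod_c\mathcal N[c]$ to the $\mathcal N$-valued solutions. The snake lemma and Proposition 5.2 give $\ker d=\ker d_{\mathcal N}$ and
$$0\to\operatorname{coker}d_{\mathcal N}\to\operatorname{coker}d\to\mathcal B_s(\mathbb T)\to0 .\tag{10}$$

**Step 3: odd $n$.**

A polynomial density $p(x)|dx|^{-n/2}$ changes sign when continued once around $\mathbb T$. Hence, for cyclically ordered points $c_1,\dots,c_m$ with $m\ge2$, the map
$$\bigoplus_j\mathcal N[c_j]\to\bigoplus_j\mathcal N\big[[c_j,c_{j+1}]\big],\qquad(p_j)\mapsto(p_j-p_{j+1}),$$
is injective. By dimension it is bijective.

Let $\psi$ be an $\mathcal N$-valued solution. For each cell, we get unique values $p_j$ at its vertices with $\psi=dp$ on the outward sides. By (2), the same holds on the inward sides. The case $m=2$ shows that adjacent cells give the same values at their common vertices. By (W3), all cells at a cusp give the same value there.

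So $d_{\mathcal N}$ is bijective. Now (8) and (10) give $\mathrm{FE}_s/\mathrm{BFE}_s\cong\mathrm{AH}_s$.

**Step 4: even $n$.**

Here $\mathcal N[K]=\mathrm{Pol}_n\otimes V$ for all $K$. The graph of cusps and walls is connected, so $\ker d_{\mathcal N}=\mathrm{Pol}_n\otimes V$.

For $\psi\in Z$, the function $F=\psi_e+\psi_{\bar e}$ on $\mathbb C\setminus\mathbb R$ is independent of $e$, as in (4). It vanishes for $\psi\in dY$. The assignment $\psi\mapsto F$ maps (10) equivariantly to the exact sequence
$$0\to\mathrm{Pol}_n\otimes V\to\mathcal O(\mathbb C\setminus\mathbb R)\otimes V\xrightarrow{\ \text{jump}\ }\mathcal B_s(\mathbb T)\to0,$$
and it is the identity on the right-hand terms.

On the left-hand terms it is surjective, because the values on the outward sides of one cell can be prescribed. It is also injective. Indeed, a polynomial solution with $F=0$ is antisymmetric and sums to zero around each cell. The complex of cusps, walls and cells is simply connected, so such a solution is a coboundary.

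By the five lemma, $\operatorname{coker}d\cong\mathcal O(\mathbb C\setminus\mathbb R)\otimes V$, with the action of weight $-n$. Its invariants form $\mathcal M_{-n}$, so (8) is the claimed sequence. ∎

For example, at $s=0$ the solutions $\log z$ and $z+z^{-1}-3$ of (1) correspond to $F=\pi i\operatorname{sgn}(\operatorname{Im}z)$ and $F=-6$.
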